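# A short proof that chromatic weight systems come from $\mathfrak{gl}_n$ and $\mathfrak{so}_n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lieberum proved that every chromatic weight system of degree $d$ is a linear combination of weight systems of the Lie algebras $\mathfrak{gl}_n^{\oplus d}$, and also of the Lie algebras $\mathfrak{so}_n^{\oplus d}$. We prove this in about a page, from the definitions, for both series at once. The proof uses no counting of circles, symmetric function theory, Hopf algebras or interpolation. We also give a direct proof of his description of the corresponding knot invariants, which does not pass through the Homfly polynomial.

## 1. The theorem and its history

Let $R$ be a field of characteristic $0$, and let $d\ge1$.

**Chromatic weight systems.** A *chord diagram* $D$ is an oriented circle with finitely many disjoint pairs of points, called chords. Its degree $|D|$ is the number of chords. Two chords *cross* if their ends alternate. The *intersection graph* $\Gamma(D)$ has the chords as vertices and the crossing pairs as edges.

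A *weighted graph* is a finite simple graph with positive integer weights on its vertices, taken up to isomorphism. We give each vertex of $\Gamma(D)$ weight $1$. An $R$-valued function $f$ on weighted graphs of total weight $d$ is *chromatic* if

$$f(G)=f(G+uv)+f(G/uv) \tag{1}$$

for all distinct non-adjacent vertices $u,v$ of $G$. Here $G+uv$ is obtained by adding the edge $uv$. The graph $G/uv$ is obtained by merging $u$ and $v$, adding their weights, and replacing multiple edges by single ones. This is the deletion–contraction relation of [CDL], with the signs of [L].

The *chromatic weight systems of degree $d$* are the functions $f\circ\Gamma$ with $f$ chromatic.

**Lie algebra weight systems** [BN]. Take a Lie algebra, a finite-dimensional representation, and the Casimir element $\sum_p x_p\otimes y_p$ of a non-degenerate invariant symmetric form. To evaluate the associated weight system on $D$, choose an index $p$ for each chord and put $x_p$ and $y_p$ at its two ends. Multiply the operators around the circle, take the trace, and sum over all choices.

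Let $n\ge2$. Let $\mathfrak g_n$ be either $\mathfrak{gl}_n$ with the form $\operatorname{tr}(xy)$, or $\mathfrak{so}_n$ with the form $\frac12\operatorname{tr}(xy)$. Put $\varepsilon=0$ in the first case and $\varepsilon=1$ in the second. In matrix units, the Casimir element is

$$\omega=\sum_{i,j=1}^n\bigl(e_{ij}\otimes e_{ji}-\varepsilon\, e_{ij}\otimes e_{ij}\bigr). \tag{2}$$

For $\mathfrak{so}_n$, this is the expansion of $\sum_{i<j}(e_{ij}-e_{ji})\otimes(e_{ji}-e_{ij})$.

Let $w_n$ be the weight system of $\mathfrak g_n$ acting on $R^n$. For $a\in\mathbb Z_{>0}^d$, let $W_{n,a}$ be the weight system of $\mathfrak g_n^{\oplus d}$ acting on $(R^n)^{\otimes d}$, with Casimir element $a_1\omega\oplus\dots\oplus a_d\omega$. All these weight systems take integer values.

**Theorem 1** (Lieberum [L, Theorem 3.1]). *For either choice of the series $\mathfrak g_n$, every chromatic weight system of degree $d$ is an $R$-linear combination of the weight systems $W_{n,a}$, restricted to degree $d$.*

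### Previous work

Chmutov, Duzhin and Lando [CDL] introduced chromatic weight systems. In degree $d$ these form a space whose dimension is the number of partitions of $d$. Noble and Welsh [NW] identified the underlying graph invariant with Stanley's chromatic symmetric function [S].

Kazarian, Kodaneva and Lando [KKL] obtained the ordinary chromatic polynomial as the leading term of a specialization of the universal $\mathfrak{gl}$ weight system. Lando and Yang [LY] did the same for $\mathfrak{so}$. Both papers extend weight systems to permutations and use recurrences for the extensions. The ordinary chromatic polynomial supplies at most $d$ independent weight systems in degree $d$, so for $d\ge4$ it covers only part of Theorem 1. Lieberum's proof is the only proof of the full theorem that I know.

### What is new

The new contribution is the proof. I keep Lieberum's observation that proper colourings appear in $W_{n,a}$ at leading order in $n$. I replace the three arguments that his proof rests on.

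| Step | In [L] | Here |
|---|---|---|
| Crossings are negligible | A circle-counting formula for each series, and an extremal lemma proved by induction over diagrams on several circles (Lemmas 4.1–4.3) | One pigeonhole bound for both series |
| Colouring counts span the chromatic functions | Reduction to edgeless graphs, multiplicativity, the theorem that power sums freely generate the symmetric polynomials, and a dimension count (Lemma 6.2) | Reduction to complete graphs, on which the counts form a diagonal matrix |
| Passage to linear combinations | A polynomial-valued weight system and interpolation in $d+1$ variables (Section 5) | Linear relations survive limits |

The two devices used here are classical in other settings. The pigeonhole bound comes from Wigner's moment method [W]. Reduction to complete graphs is a standard way to compute chromatic polynomials [R], and it corresponds to the monomial expansion of the chromatic symmetric function [S, CS].

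Section 2 contains the whole proof of Theorem 1 and quotes no outside result. Section 3 adds a closed formula for the linear combination. Section 4 proves Lieberum's second main theorem.

## 2. Proof of Theorem 1

Put $\operatorname{nc}(D)=1$ if no two chords of $D$ cross, and $\operatorname{nc}(D)=0$ otherwise.

**Lemma 1.** *If $D$ has $k$ chords, then $w_n(D)/n^{k+1}\to\operatorname{nc}(D)$ as $n\to\infty$.*

*Proof.* We use induction on $k$. For $k=0$ we have $w_n(D)=n$.

Suppose that some chord has adjacent ends. By (2), it contributes the scalar matrix
$$\sum_{i,j}(e_{ij}e_{ji}-\varepsilon e_{ij}e_{ij})=(n-\varepsilon)I.$$
Deleting this chord therefore divides $w_n$ by $n-\varepsilon$ and does not change $\operatorname{nc}$. The induction hypothesis applies.

Suppose that no chord has adjacent ends. Then $\operatorname{nc}(D)=0$, because an innermost chord of a diagram without crossings has adjacent ends. Write the trace in matrix entries, with one label from $\{1,\dots,n\}$ on each of the $2k$ arcs between consecutive chord ends:

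$$w_n(D)=\sum_{\text{labellings}}\ \prod_{\text{chords}}\bigl(\delta_{is}\delta_{jr}-\varepsilon\,\delta_{ir}\delta_{js}\bigr). \tag{3}$$

Here $i,j$ label the arcs before and after one end of the chord, and $r,s$ label those before and after the other end. These four arcs are distinct. So in a non-zero term every arc shares its label with another arc, and at most $k$ different labels occur. There are at most $k^{2k}n^k$ such labellings, and each contributes $0$ or $\pm1$. Hence $w_n(D)/n^{k+1}\to0$. ∎

Let $\alpha\in\mathbb Z_{\ge0}^d$ have sum $d$. Let $N_\alpha(G)$ be the number of proper colourings of $G$ with colours $1,\dots,d$ in which the vertices of colour $i$ have total weight $\alpha_i$.

We regard a partition $\lambda\vdash d$ as such a vector by appending zeros. Let $K_\lambda$ be the complete graph whose vertex weights are the non-zero parts of $\lambda$.

**Lemma 2.** *Each $N_\alpha$ is chromatic, and every chromatic function $f$ satisfies*

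$$f=\sum_{\lambda\vdash d}\frac{f(K_\lambda)}{N_\lambda(K_\lambda)}\,N_\lambda. \tag{4}$$

*Proof.* A colouring gives $u$ and $v$ either different colours or the same colour. This proves (1) for $N_\alpha$.

A proper colouring of a complete graph is injective, so $N_\lambda(K_\mu)\neq0$ exactly when $\lambda=\mu$. Hence (4) holds on complete graphs. Both sides of (4) satisfy (1), and both $G+uv$ and $G/uv$ have fewer non-adjacent pairs than $G$. So (4) holds on all graphs, by induction on the number of such pairs. ∎

*Proof of Theorem 1.* Let $D$ have $d$ chords. Choosing a summand of $a_1\omega\oplus\dots\oplus a_d\omega$ at each chord amounts to choosing a map $c$ from the chords to $\{1,\dots,d\}$. Let $D_i$ be the subdiagram formed by the chords of colour $i$. Different colours act on different tensor factors, so

$$W_{n,a}(D)=\sum_c\ \prod_{i=1}^d a_i^{|D_i|}\,w_n(D_i). \tag{5}$$

We have $\sum_i(|D_i|+1)=2d$. Also, $c$ is a proper colouring of $\Gamma(D)$ exactly when no $D_i$ has a crossing. Lemma 1 therefore gives

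$$\lim_{n\to\infty}n^{-2d}\,W_{n,a}(D)=\sum_\alpha N_\alpha(\Gamma(D))\,a_1^{\alpha_1}\cdots a_d^{\alpha_d}. \tag{6}$$

Let $\xi$ be a rational linear combination of diagrams of degree $d$ on which every $W_{n,a}$ vanishes. By (6), the polynomial $\sum_\alpha (N_\alpha\circ\Gamma)(\xi)\,a^\alpha$ vanishes on $\mathbb Z_{>0}^d$. Hence every $N_\alpha\circ\Gamma$ vanishes on $\xi$.

There are only finitely many diagrams of degree $d$. By linear duality, each $N_\alpha\circ\Gamma$ is thus a rational linear combination of the $W_{n,a}$. By (4), every chromatic weight system of degree $d$ is an $R$-linear combination of them. ∎

## 3. A closed formula

Lieberum's proof is constructive. The proof above can be made explicit in a few lines.

Formula (3) holds for every diagram with at least one chord. After expanding the product, each product of Kronecker deltas sums to a positive power of $n$. So $w_n(D)/n$ is a polynomial in $n$, and by Lemma 1 its degree is at most $|D|$.

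By (5) and (6), $n^{-d}W_{n,a}(D)$ is then a polynomial of degree at most $d$ in $n$, homogeneous of degree $d$ in $a$. Its coefficient of $n^da^\lambda$ is $N_\lambda(\Gamma(D))$. Take the $d$-th forward difference in $n$ and the $\lambda_i$-th forward difference in each $a_i$. This sends $n^da^\lambda$ to $d!\prod_i\lambda_i!$ and kills every other monomial that occurs. Evaluating at $n=2$ and $a=\mathbf 1=(1,\dots,1)$ gives

$$N_\lambda\circ\Gamma=\sum_{j=0}^d\ \sum_{0\le b\le\lambda}\frac{(-1)^{j+b_1+\dots+b_d}}{j!\,(d-j)!\,\prod_i b_i!\,(\lambda_i-b_i)!}\cdot\frac{W_{j+2,\;b+\mathbf 1}}{(j+2)^d}. \tag{7}$$

Here $b\in\mathbb Z^d$, and the inequalities are coordinatewise. Together, (4) and (7) express any chromatic weight system in terms of the $W_{n,a}$ with $2\le n\le d+2$. The coefficients are the same for $\mathfrak{gl}$ and $\mathfrak{so}$.

## 4. The knot invariants

Knots and links are framed and oriented, and their diagrams carry the blackboard framing. Let $O$ be the unknot with framing $0$. Let $K_+$ and $K_-$ be knots that differ only in the sign of one crossing. Let $K'$ and $K''$ be the two components of the link obtained by the oriented smoothing of that crossing.

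Let $\hat Z$ be the framed Kontsevich invariant. It takes values in rational series of chord diagrams modulo the four-term relation. For a knot put $Z(K)=\hat Z(K)/\hat Z(O)$, where diagrams are multiplied by connected sum. Subscripts on $Z$ and $\hat Z$ denote homogeneous parts. As in [L], a weight system $w$ of degree $d$ determines the Vassiliev invariant $K\mapsto w(Z_d(K))$. Degree $0$ gives the constants.

**Theorem 2** (Lieberum [L, Theorem 11.1 and Proposition 12.2]). *There is a unique invariant $\Upsilon$ of framed knots with values in $\mathbb Z[y^{\pm1}]$ such that $\Upsilon(O)=1$, a positive twist multiplies $\Upsilon$ by $y$, and*

$$\Upsilon(K_+)-\Upsilon(K_-)=(y-y^{-1})\,\Upsilon(K')\,\Upsilon(K''). \tag{8}$$

*The Vassiliev invariants of chromatic weight systems span exactly the algebra generated by the coefficients of the power series $\Upsilon|_{y=e^{h/2}}$. In particular, they distinguish the same knots as $\Upsilon$.*

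Lieberum's proof extends the $\mathfrak{gl}_n$ weight system to tangles, recovers the Homfly polynomial, and extracts the leading terms in $n$ from a skein tree. Ito [I] also reaches the weight system $\operatorname{nc}$ through the Homfly polynomial. We instead apply the crossing computation of Le and Murakami [LM1] directly to $\operatorname{nc}$, where only one term survives.

We use the following general properties of $\hat Z$. For the first two see [LM2, Section 5], and for the last two see [LM3, CDM].

* **(Z1)** There is a single series $T$ of chord diagrams on the tangle outside the crossing with the following property. Inserting the crossing strands, carrying $\exp(\pm t/2)$, gives $\hat Z(K_\pm)$. Inserting the smoothed strands with no chords gives $\hat Z(K'\cup K'')$. Here both strands point downwards, and $t^m$ denotes $m$ horizontal chords joining them.
* **(Z2)** A positive twist multiplies $\hat Z$ by $\exp(\theta/2)$, where $\theta$ is the diagram with one chord.
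* **(Z3)** The series $\hat Z(L)$ has constant term $1$, and $\Delta\hat Z(L)=\hat Z(L)\otimes\hat Z(L)$. Here $\Delta$ sums over all splittings of the chords into an ordered pair of subsets.
* **(Z4)** Deleting a component of $L$ corresponds to deleting its circle and discarding all diagrams with a chord end on it.

Apply (Z3) to $L=K'\cup K''$. Then use (Z4) to delete $K''$ from the first tensor factor and $K'$ from the second. This gives:

$(*)$ *Discarding from $\hat Z(K'\cup K'')$ all diagrams with a chord between the two circles leaves $\hat Z(K')\otimes\hat Z(K'')$.*

*Proof of Theorem 2.* By Lemma 1, $\operatorname{nc}$ is in each degree a limit of weight systems, so it is a weight system. It is multiplicative under connected sum. Put $y=e^{h/2}$ and

$$J(K)=\sum_k \operatorname{nc}(\hat Z_k(K))\,h^k,\qquad Y(K)=\frac{J(K)}{J(O)}=\sum_k v_k(K)\,h^k,$$

so that $v_k(K)=\operatorname{nc}(Z_k(K))$. We have $Y(O)=1$. By (Z2), a positive twist multiplies $J$ and $Y$ by $y$.

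*The skein relation.* By (Z1), the difference $\hat Z(K_+)-\hat Z(K_-)$ is obtained by inserting
$$e^{t/2}-e^{-t/2}=t+t^3/24+\cdots$$
into $T$. The knot meets the chords of $t^m$ in the same order on both strands, so these chords cross one another. Only the term $t$ therefore survives $\operatorname{nc}$.

The chord $t$ divides the circle into two arcs, which correspond to $K'$ and $K''$. A diagram containing $t$ has no crossing exactly when no other chord joins these arcs and the chords on each arc do not cross. By $(*)$,

$$J(K_+)-J(K_-)=h\,J(K')\,J(K''). \tag{9}$$

For a one-crossing diagram of the unknot, (9) reads $(y-y^{-1})J(O)=hJ(O)^2$. Hence $hJ(O)=y-y^{-1}$. Dividing (9) by $J(O)$ now gives (8) for $Y$.

*Existence and uniqueness of $\Upsilon$.* Crossing changes turn any knot diagram into a diagram of an unknot with some framing $m$, whose value must be $y^m$. At each change, $K'$ and $K''$ have diagrams with fewer crossings. By induction on the number of crossings, the three rules determine the invariant and force its values to lie in $\mathbb Z[y^{\pm1}]$. The substitution $y\mapsto e^{h/2}$ is injective, so $Y$ defines the required $\Upsilon$.

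*The algebra.* By definition,
$$N_\lambda(\Gamma(D))=\sum_c\prod_i\operatorname{nc}(D_i),$$
where $c$ runs over the colourings of the chords with $|D_i|=\lambda_i$ for all $i$. Since $\Delta$ respects connected sums, (Z3) holds for $Z$ as well. Iterating it gives

$$(N_\lambda\circ\Gamma)(Z_d(K))=v_{\lambda_1}(K)\cdots v_{\lambda_d}(K),\qquad v_0=1.$$

By Lemma 2, the left sides span the invariants of chromatic weight systems of positive degree. The right sides are all the non-constant monomials in $v_1,v_2,\dots$. ∎

**Remark.** The invariant $\Upsilon$ is the lowest coefficient of both the Homfly and the Kauffman polynomial. For completeness, here is the classical skein argument (compare [LiM]).

Let $P(y,z)$ be the framed Homfly polynomial ($\varepsilon=0$) or the Dubrovnik form of the Kauffman polynomial ($\varepsilon=1$). Then $P(O)=1$, a positive twist contributes $y$, and
$$P(L_+)-P(L_-)=z\bigl(P(L_0)-\varepsilon P(L_\infty)\bigr),$$
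where $L_0$ is the oriented smoothing and $L_\infty$ is the other one.

For a link with $\mu$ components put $Q=z^{\mu-1}P$. On split unions,
$$Q(L\sqcup L')=(y-y^{-1}+\varepsilon z)\,Q(L)\,Q(L').$$
The difference $Q(L_+)-Q(L_-)$ equals $Q(L_0)-\varepsilon zQ(L_\infty)$ at a self-crossing. It equals $z^2(Q(L_0)-\varepsilon Q(L_\infty))$ at a crossing of different components. By induction on the number of crossings, $Q$ has no negative powers of $z$.

At $z=0$, different components may thus be pulled apart, so $Q(K'\cup K'')=(y-y^{-1})Q(K')Q(K'')$. The self-crossing relation becomes (8). Hence $P(K)|_{z=0}=\Upsilon(K)$ in both cases.
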